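\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\UF}{\mathfrak{U}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Fractional powers of nonlinear semigroups]
{An extension approach to fractional powers of nonlinear semigroups in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47H20, Secondary 47H06, 47A60, 34G25}
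\keywords{fractional powers, $m$-accretive operator, subordination, Dirichlet-to-Neumann operator}

\begin{abstract}
We construct fractional powers of every order $\alpha\in(0,1)$ for the semigroup generated by a nonlinear $m$-accretive operator with a zero, in an arbitrary Banach space. They are obtained from a local extension problem of first order by an exponential formula. The resulting contraction semigroups depend continuously on the operator, and they are Bochner's subordinate semigroups if the operator is linear. The construction covers all unbounded complete Bernstein functions without constant and linear term.
\end{abstract}

\maketitle

\section{Introduction}

If $-A$ generates a linear contraction semigroup, then so does $-A^\alpha$ for $0<\alpha<1$. More generally, Bochner \cite{Bo} and Phillips \cite{Ph} attached to every Bernstein function $\psi$ the \emph{subordinate semigroup}
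\begin{equation}\label{bochner}
 \e^{-t\psi(A)}x=\int_{[0,\infty)}\e^{-sA}x\,\mu_t(\mathrm{d}s),
 \qquad \int_{[0,\infty)}\e^{-\lambda s}\mu_t(\mathrm{d}s)=\e^{-t\psi(\lambda)}.
\end{equation}
Balakrishnan \cite{Ba} described the case $\psi(\lambda)=\sqrt\lambda$ by the bounded solutions of $u''=Au$. Caffarelli and Silvestre \cite{CS} obtained all fractional powers of the Laplacian as Dirichlet-to-Neumann operators of
\begin{equation}\label{harmonic}
 u''(t)+\frac{1-2\alpha}{t}u'(t)=Au(t),\qquad u(0)=x.
\end{equation}
After the work in \cite{ST,GMS}, Meichsner and Seifert \cite{MS} proved that this description is valid for every densely defined sectorial operator in every Banach space. Kwa\'snicki and Mucha \cite{KM} developed an extension technique for complete Bernstein functions of the Laplacian. Thus the geometry of the space plays no role in the linear theory.

The same is true of the generation of nonlinear semigroups. By the theorem of Crandall and Liggett \cite{CL}, every $m$-accretive operator in every Banach space generates a contraction semigroup. This generality matters, because the natural space for conservation laws and porous medium equations is $L^1$, and for Hamilton--Jacobi equations it is a space with the supremum norm.

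Fractional powers of nonlinear operators have not been available in this generality. Nonlinear maps do not commute with averages, so \eqref{bochner} in general no longer defines a semigroup; such averages are studied on $L^2$ in \cite{CG}. Barbu \cite{Ba72} and Brezis \cite{Br} used $u''\in Au$ to define a square root of a maximal monotone operator with a zero in a Hilbert space. Poffald and Reich \cite{PR} extended this to uniformly smooth spaces with a strongly monotone duality map. Hauer, He and Liu \cite{HHL} treated \eqref{harmonic} for all $\alpha\in(0,1)$, again in Hilbert spaces. All these results depend on convexity and smoothness of the norm.

In this paper we remove all assumptions on the space. Let $A$ be an $m$-accretive operator with a zero in any Banach space, and let $0<\alpha<1$. We replace \eqref{harmonic} by the first order problem
\begin{equation}\label{intro}
 u'(t)+\frac{\alpha}{t}\bigl(x-u(t)\bigr)\in Au(t)\qquad(t>0).
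\end{equation}
It has exactly one bounded solution $u(t)=U(t)x$ (Theorem \ref{thm:ext}). Our main result, Theorem \ref{thm:main}, states that
\[
 S(t)x=\lim_{n\to\infty}U\Bigl(\bigl(\tfrac{t}{n\Gamma(1-\alpha)}\bigr)^{1/\alpha}\Bigr)^{n}x
\]
exists for all $x\in\overline{\D(A)}$ and defines a contraction semigroup, with an explicit error bound. We also prove the following.
\begin{itemize}
\item $S$ is continuous under resolvent convergence of $A$, and $S(t)=\e^{-tA^\alpha}$ if $A$ is linear and densely defined (Theorems \ref{thm:stab} and \ref{thm:DtN}).
\item The orbit of $x$ is Lipschitz exactly when $t^{-\alpha}(x-u(t))$ is bounded. The set of such $x$ obeys the classical interpolation inclusions for $\D(A^\alpha)$ (Propositions \ref{prop:speed} and \ref{prop:komatsu}).
\item If the space and its dual are uniformly convex, or if $A$ has compact resolvents, then $S$ is generated by an $m$-accretive extension of the Dirichlet-to-Neumann operator
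$x\mapsto\Gamma(1-\alpha)^{-1}\lim_{t\to0+}t^{-\alpha}(x-u(t))$ (Theorem \ref{thm:gen}).
\end{itemize}
The construction applies to a class of Bernstein functions which contains all unbounded complete Bernstein functions without constant and linear term. To our knowledge it is new in general Banach spaces even for $\alpha=1/2$. We do not claim that \eqref{harmonic} itself is well posed in this generality. For nonlinear $A$ in a Hilbert space the two extensions can give different operators (Example \ref{ex:sign}).

The idea of the proof is to read $\alpha/t$ as the failure rate of a renewal process of age $t$. Since this rate decreases, two such processes can be coupled so that the younger one renews whenever the older one does. Under this coupling $A$ always acts on both solutions at once, and accretivity is all that is needed. The coupling is classical in renewal theory \cite{Bro,Li}, and we use it in a purely analytic form. Estimating two schemes by a joint recursion goes back to \cite{CL,Ko}; transport plans are used for this purpose in \cite{BC}.

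Section 2 recalls mild solutions, and Section 3 introduces the kernels. Section 4 solves the extension problem, and Section 5 constructs the semigroup. Section 6 treats the Dirichlet-to-Neumann operator. Examples and open questions are collected in Section 7.

\section{Accretive operators and mild solutions}

Let $X$ be a real Banach space. The bracket
$[x,y]:=\inf_{\lambda>0}\lambda^{-1}(\norm{x+\lambda y}-\norm{x})$
is upper semicontinuous on $X\times X$ and satisfies
\begin{equation}\label{bracket}
 [x,y]\le\norm{y+cx}-c\norm{x}\qquad(c\in\R).
\end{equation}
An operator $A\subseteq X\times X$ is \emph{accretive} if $[x-y,\xi-\eta]\ge0$ for all $(x,\xi),(y,\eta)\in A$. It is \emph{$m$-accretive} if moreover $I+A$ is surjective. In that case $A$ has no proper accretive extension, and the resolvents $J_\lambda:=(I+\lambda A)^{-1}$ are nonexpansive maps on $X$. The Yosida approximations $A_\lambda:=(I-J_\lambda)/\lambda$ are Lipschitz and $m$-accretive, and $\norm{A_\lambda x}$ is nonincreasing in $\lambda$.

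We use the following standard results. For (a) and (b) see \cite{Be} and \cite[Chapter 4]{Ba10}, for (c) see \cite{MO,BP}, and for (d) see \cite[Chapter 4]{Ba10} and \cite{Cr73}.

\begin{prop}\label{prop:facts}
Let $A$ be $m$-accretive and $C:=\overline{\D(A)}$.
\begin{enumerate}[label=(\alph*)]
\item For $v_0\in C$ and $f\in L^1(0,R;X)$ the problem $v'+Av\ni f$, $v(0)=v_0$, has a unique mild solution. It is continuous with values in $C$, and for $f=0$ we denote it by $\e^{-tA}v_0$. Mild solutions $v,\tilde v$ for $f,\tilde f$ satisfy
\begin{equation}\label{benilan}
 \norm{v(t)-\tilde v(t)}\le\norm{v(s)-\tilde v(s)}+\int_s^t[v-\tilde v,f-\tilde f]\dd r\qquad(s\le t).
\end{equation}
If $(y,\eta)\in A$, the constant $y$ is a mild solution for $\tilde f=\eta$. A continuous function $v$ with $v(0)\in C$ that satisfies \eqref{benilan} for all these constants is a mild solution.
\item Let $A^{(n)}$ be $m$-accretive and $(I+A^{(n)})^{-1}\to(I+A)^{-1}$ pointwise. Then mild solutions for $A^{(n)}$ converge uniformly to the one for $A$, provided the initial values converge to a point of $C$ and the right hand sides converge in $L^1$.
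\item If $U\colon X\to X$ is nonexpansive, then $I-U$ is $m$-accretive and
\[
 \norm{\e^{-r(I-U)}x-U^nx}\le\bigl((n-r)^2+r\bigr)^{1/2}\norm{x-Ux}.
\]
\item Let $X$ and $X^*$ be uniformly convex. A point $x\in C$ belongs to $\D(A)$ if and only if $\norm{x-\e^{-tA}x}=O(t)$ as $t\to0+$. In this case $Ax$ has a unique element $A^0x$ of least norm, and $\e^{-tA}x$ stays in $\D(A)$ and has right derivative $-A^0\e^{-tA}x$.
\end{enumerate}
\end{prop}

From now on $A$ is $m$-accretive, $C=\overline{\D(A)}$, and $x_*$ is a point with $0\in Ax_*$.

Our equations are solved from right to left. We say that $u$ \emph{solves} $u'+f\in Au$ on an interval if, for each compact subinterval $[t_0,t_1]$, the function $v(s)=u(t_1-s)$ is a mild solution of $v'+Av\ni f(t_1-\cdot)$ on $[0,t_1-t_0]$.

\begin{lemma}\label{lem:comp}
Let $u$ and $v$ solve $u'+f\in Au$ and $v'+\tilde f\in Av$ on $[t_0,t_1]$, where $f,\tilde f$ are continuous. Let $\kappa\in C^1[t_0,t_1]$ be positive and $c:=-\kappa'/\kappa$. Then
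\[
 \kappa(t_0)\norm{u(t_0)-v(t_0)}\le\kappa(t_1)\norm{u(t_1)-v(t_1)}
 +\int_{t_0}^{t_1}\kappa\,\norm{f-\tilde f+c(u-v)}\dd s .
\]
\end{lemma}

\begin{proof}
Put $w:=\norm{u-v}$ and $\varphi:=\norm{f-\tilde f+c(u-v)}$. By \eqref{benilan} and \eqref{bracket},
$w(s_1)\le w(s_2)+\int_{s_1}^{s_2}(\varphi-cw)\dd s$ for $s_1\le s_2$. So the continuous function $w$ has bounded variation, and $\mathrm{d}w\ge(cw-\varphi)\dd s$. Hence $\mathrm{d}(\kappa w)\ge-\kappa\varphi\dd s$.
\end{proof}

\section{Admissible kernels}

\begin{defi}
A function $k\in C^1(0,\infty)$ is \emph{admissible} if it is positive, log-convex and integrable near $0$, with $k(0+)=\infty$ and $k(\infty)=0$. We set
\[
 h:=-\frac{k'}{k},\qquad b:=\frac1k,\qquad
 \psi_a(\lambda):=\lambda\int_0^\infty\e^{-\lambda s}k(a+s)\dd s\quad(a\ge0),
 \qquad\psi:=\psi_0 .
\]
\end{defi}

The function $h$ is continuous, positive and nonincreasing. Moreover $b'=hb$ and $b(0+)=0$. Monotone convergence gives
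\begin{equation}\label{psi}
 \psi_a(\lambda)\uparrow\psi(\lambda)\quad(a\downarrow0),
 \qquad\psi(\lambda)\uparrow\infty\quad(\lambda\uparrow\infty).
\end{equation}
The function $\psi(\lambda)=\int_0^\infty(1-\e^{-\lambda s})(-k'(s))\dd s$ is the Bernstein function whose L\'evy measure has tail $k$. Every unbounded complete Bernstein function without constant and linear term arises in this way. Indeed, the tail of its L\'evy measure is completely monotone and hence log-convex, see \cite{SSV}. The main example is
\[
 \psi(\lambda)=\lambda^\alpha,\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad h(t)=\frac\alpha t .
\]

Fix an admissible $k$. Given $\delta>0$, we write $\beta:=b(\delta)$ and define, for $a\ge\delta$ and $s\ge0$,
\[
 p_a(s):=\beta k(\delta+s)h(a+s),\qquad
 q_a(s):=\beta k(\delta+s)\bigl(h(\delta+s)-h(a+s)\bigr).
\]
In the renewal picture there are two processes, of ages $\delta$ and $a$, and the younger one renews after time $s$. The weight $p_a$ belongs to the event that the older one renews with it, and $q_a$ to the event that it does not.

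\begin{lemma}\label{lem:kernel}
Let $0<\delta\le a$ and $\lambda>0$. Put $G:=1/\psi_\delta(\lambda)$ and $g(a):=G\,b(a)\psi_a(\lambda)$.
\begin{enumerate}[label=(\alph*)]
\item We have $p_a,q_a\ge0$ and $\int_0^\infty(p_a+q_a)\dd s=1$.
\item We have $\int_0^\infty q_a(s)b(a+s)\dd s\le b(a)-\beta$.
\item We have $\beta\le g(a)\le G$ and $\int_0^\infty q_a(s)g(a+s)\dd s\ge g(a)-\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $h$ is nonincreasing, and $p_a+q_a=-\beta k'(\delta+\cdot)$.

(b) We have $q_a(s)b(a+s)=-\beta\frac{\mathrm{d}}{\mathrm{d}s}\bigl(k(\delta+s)b(a+s)\bigr)$. Integrate, and use $k(\delta+s)b(a+s)\ge1$.

(c) The function $\gamma(a):=b(a)\psi_a(\lambda)$ takes values in $(0,1]$ and satisfies $\gamma'=(\lambda+h)\gamma-\lambda$. Therefore
\[
 -\beta\frac{\mathrm{d}}{\mathrm{d}s}\bigl(\e^{-\lambda s}k(\delta+s)\gamma(a+s)\bigr)
 =\e^{-\lambda s}q_a(s)\gamma(a+s)+\beta\lambda\e^{-\lambda s}k(\delta+s).
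\]
Integrating and multiplying by $G$ gives
$g(a)=\beta+\int_0^\infty\e^{-\lambda s}q_a(s)g(a+s)\dd s$, and (c) follows.
\end{proof}

\section{Existence and uniqueness of a bounded solution}

For $x\in X$ we consider the extension problem
\begin{equation}\label{ODE}
 u'(t)+h(t)\bigl(x-u(t)\bigr)\in Au(t)\qquad(t>0).
\end{equation}

\begin{thm}\label{thm:ext}
For every $x\in X$ problem \eqref{ODE} has exactly one bounded solution $u(t)=:U(t)x$. The maps $U(t)\colon X\to C$ are nonexpansive and fix $x_*$.
\end{thm}

\begin{proof}
Let $u,v$ be solutions on $(0,R]$ with data $x,y$. We apply Lemma \ref{lem:comp} with $\kappa=k$. Since $h(x-u)-h(y-v)+h(u-v)=h(x-y)$, we obtain
\begin{equation}\label{basic}
 k(t)\norm{u(t)-v(t)}\le k(R)\norm{u(R)-v(R)}+\bigl(k(t)-k(R)\bigr)\norm{x-y}.
\end{equation}
For bounded solutions on $(0,\infty)$ we let $R\to\infty$. This proves uniqueness and nonexpansiveness. The constant $x_*$ is the solution for the datum $x_*$.

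By Proposition \ref{prop:facts}(a) and Picard iteration on the intervals $[t_0,R]$, there is a solution $u_R$ on $(0,R]$ with $u_R(R)=x_*$. From \eqref{basic} we get first $\norm{u_R(t)-x_*}\le\norm{x-x_*}$, and then
\[
 \norm{u_R(t)-u_{R'}(t)}\le b(t)k(R)\norm{x-x_*}\qquad(t\le R\le R').
\]
So $u_R$ converges locally uniformly as $R\to\infty$, and the limit is a bounded solution.
\end{proof}

By \eqref{basic}, any other fixed terminal value in $C$ leads to the same limit. We define
\[
 \Lambda_t:=k(t)\bigl(I-U(t)\bigr),\qquad
 |x|_\psi:=\sup_{t>0}\norm{\Lambda_tx}\in[0,\infty].
\]
Each $\Lambda_t$ is Lipschitz and $m$-accretive. The next lemma is the analytic form of the coupling.

\begin{lemma}\label{lem:key}
For $0<\delta\le a$ and $y,z\in X$ we have
\[
 \norm{U(\delta)y-U(a)z}\le\int_0^\infty\Bigl(p_a(s)\norm{y-z}+q_a(s)\norm{y-U(a+s)z}\Bigr)\dd s .
\]
\end{lemma}

\begin{proof}
Put $u(s):=U(\delta+s)y$ and $v(s):=U(a+s)z$, and write $h_1:=h(\delta+\cdot)$ and $h_2:=h(a+\cdot)$. Then $h_1\ge h_2$ and
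\[
 h_1(y-u)-h_2(z-v)+h_1(u-v)=h_2(y-z)+(h_1-h_2)(y-v).
\]
Apply Lemma \ref{lem:comp} on $[0,R]$ with $\kappa=\beta k(\delta+\cdot)$ and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:props}
Let $x\in X$.
\begin{enumerate}[label=(\alph*)]
\item The function $t\mapsto\norm{\Lambda_tx}$ is nonincreasing. In particular, it tends to $|x|_\psi$ as $t\to0+$.
\item If $(x,\eta)\in A$ and $\lambda>0$, then
$|x|_\psi\le\psi(\lambda)\bigl(\lambda^{-1}\norm{\eta}+2\norm{x-x_*}\bigr)$.
\item For $t>0$ we have $\norm{x-J_{1/h(t)}x}\le2b(t)\norm{\Lambda_tx}$.
\item We have $U(t)x\to x$ as $t\to0+$ if and only if $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use throughout that $\norm{x-U(t)x}\le2\norm{x-x_*}$.

(a) Fix $\delta>0$. The continuous function $t\mapsto\norm{\Lambda_tx}$ vanishes at infinity, so it attains its maximum $N$ over $[\delta,\infty)$ at some point $a$. Lemma \ref{lem:key} with $y=z=x$ and Lemma \ref{lem:kernel}(b) give
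$\norm{U(\delta)x-U(a)x}\le N(b(a)-\beta)$. Hence
\[
 Nb(a)=\norm{x-U(a)x}\le\beta\norm{\Lambda_\delta x}+N\bigl(b(a)-\beta\bigr),
\]
that is, $N\le\norm{\Lambda_\delta x}$.

(b) Compare $u(s):=U(t+s)x$ with the constant $x$ by Lemma \ref{lem:comp}, using $\kappa(s)=\e^{-\lambda s}k(t+s)$. This gives
\[
 \norm{\Lambda_tx}\le\int_0^\infty\e^{-\lambda s}k(t+s)\norm{\lambda(u(s)-x)-\eta}\dd s,
\]
and (b) follows.

(c) Let $y:=J_{1/h(t)}x$, so that $h(t)(x-y)\in Ay$. Compare the constant $y$ with $U(t+s)x$, using $\kappa(s)=\e^{-h(t)s}$. Together with (a) we obtain
\[
 \norm{y-U(t)x}\le\norm{\Lambda_tx}\int_0^\infty\e^{-h(t)s}\bigl(h(t)-h(t+s)\bigr)b(t+s)\dd s .
\]
The integrand is the derivative of $-\e^{-h(t)s}b(t+s)$, so the integral is at most $b(t)$. Now add $\norm{x-U(t)x}=b(t)\norm{\Lambda_tx}$.

(d) The condition is necessary since $U(t)x\in C$. For $x\in\D(A)$ we have $\norm{x-U(t)x}\le b(t)|x|_\psi\to0$ by (b). The convergence extends to $C$ because $U(t)$ is nonexpansive.
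\end{proof}

Thus for $x\in C$ the solution satisfies the Dirichlet condition $u(0+)=x$. The set $\{x:|x|_\psi<\infty\}$ lies between $\D(A)$ and $C$. For $\psi(\lambda)=\lambda^\alpha$, part (b) gives the moment inequality
$|x|_\psi\le3\norm{\eta}^\alpha\norm{x-x_*}^{1-\alpha}$.

\section{Existence of the subordinate semigroup}

The following estimate is the central step. Its constants depend neither on $X$ nor on $A$.

\begin{prop}\label{prop:main}
Let $0<\delta\le\eps$, $\lambda>0$ and $m,n\in\N_0$. Put $\sigma:=mb(\delta)$ and $\tau:=nb(\eps)$. If $|x|_\psi<\infty$, then
\begin{multline}\label{mainest}
 \norm{U(\delta)^mx-U(\eps)^nx}\\
 \le|x|_\psi\biggl(|\sigma-\tau|+2\tau\Bigl(1-\frac{\psi_\eps(\lambda)}{\psi(\lambda)}\Bigr)
 +\frac{2}{\psi_\eps(\lambda)}+2\sqrt{\frac{2\sigma}{\psi_\eps(\lambda)}}\biggr).
\end{multline}
\end{prop}

\begin{proof}
We use $\beta$, $g$ and $G$ as in Lemma \ref{lem:kernel}, and write $y_i:=U(\delta)^ix$ and $z_j:=U(\eps)^jx$. A \emph{state} is a triple $(i,j,a)$ with $i,j\in\N_0$ and $a\ge\eps$, where $a=\eps$ if $j=0$. Define
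\[
 d(i,j,a):=\norm{y_i-U(a)z_{j-1}}\quad(j\ge1),\qquad d(i,0,\eps):=\norm{y_i-x}.
\]
Then $d(i,j,\eps)=\norm{y_i-z_j}$ for all $i,j$. For a function $\Phi$ on states and $i,j\ge1$ put
\[
 (P\Phi)(i,j,a):=\int_0^\infty\Bigl(p_a(s)\Phi(i-1,j-1,\eps)+q_a(s)\Phi(i-1,j,a+s)\Bigr)\dd s .
\]
By Lemma \ref{lem:kernel}(a) this is an average with respect to a probability measure. Lemma \ref{lem:key}, with $y=y_{i-1}$ and $z=z_{j-1}$, says that $d\le Pd$. We construct a majorant of $d$ from the functions
\begin{align*}
 E(i,j,a)&:=(j-1)b(\eps)+b(a)-i\beta,\\
 D(i,j,a)&:=i\beta-(j-1)g(\eps)-g(a),\\
 V(i,j,a)&:=\bigl(D(i,j,a)^+\bigr)^2+G^2-g(a)^2+2Gi\beta\ \ge0 .
\end{align*}

\emph{Step 1: $PE\le E$.} By Lemma \ref{lem:kernel}(b),
\[
 (PE)(i,j,a)=(j-1)b(\eps)+\int_0^\infty q_a(s)b(a+s)\dd s-(i-1)\beta\le E(i,j,a).
\]

\emph{Step 2: $PV\le V$.} Fix a state with $i,j\ge1$, and let $\mathbb E$ denote the average defining $P$ at this state. Let $Y$ be equal to $0$ on the part with weight $p_a(s)$, and to $g(a+s)$ on the part with weight $q_a(s)$. Lemma \ref{lem:kernel}(c) gives $\mathbb EY\ge g(a)-\beta\ge0$. On both parts, the value of $D$ at the new state is
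\[
 D_{\mathrm{new}}=D+g(a)-\beta-Y\le D+(\mathbb EY-Y),
\]
and the value of $g$ at the new state is at least $Y$. Using the elementary inequality $((r+w)^+)^2\le(r^+)^2+2r^+w+w^2$, we find
\[
 \mathbb E(D_{\mathrm{new}}^+)^2\le(D^+)^2+\mathbb EY^2-(\mathbb EY)^2
 \le(D^+)^2+\mathbb EY^2-g(a)^2+2G\beta .
\]
Consequently
\[
 PV\le\mathbb E(D_{\mathrm{new}}^+)^2+G^2-\mathbb EY^2+2G(i-1)\beta\le V .
\]

\emph{Step 3: $d\le|x|_\psi\,(E+2\sqrt V)$ at every state.} If $j=0$, then $d\le i\beta|x|_\psi$, while $E=-i\beta$ and $\sqrt V\ge D=i\beta$. If $i=0$ and $j\ge1$, then
\[
 d\le\norm{x-U(a)x}+\norm{x-z_{j-1}}\le|x|_\psi\bigl(b(a)+(j-1)b(\eps)\bigr)=|x|_\psi E .
\]
For $i,j\ge1$ we use induction on $i$. Jensen's inequality and the first two steps give
\[
 d\le Pd\le|x|_\psi\bigl(PE+2\sqrt{PV}\bigr)\le|x|_\psi\bigl(E+2\sqrt V\bigr).
\]

Finally, at the state $(m,n,\eps)$ we have $E=\tau-\sigma$ and $\sqrt V\le D^++G+\sqrt{2G\sigma}$. Moreover $G\le1/\psi_\eps(\lambda)$ and
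\[
 D^+=\Bigl(\sigma-\tau\frac{\psi_\eps(\lambda)}{\psi_\delta(\lambda)}\Bigr)^+
 \le(\sigma-\tau)^++\tau\Bigl(1-\frac{\psi_\eps(\lambda)}{\psi(\lambda)}\Bigr).
\]
Since $\tau-\sigma+2(\sigma-\tau)^+=|\sigma-\tau|$, this proves \eqref{mainest}.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a Banach space, $A$ an $m$-accretive operator with a zero, and $k$ admissible. For every $x\in C$ the limits
\begin{equation}\label{expformula}
 S(t)x:=\lim_{\eps\to0+}U(\eps)^{\lfloor tk(\eps)\rfloor}x=\lim_{\eps\to0+}\e^{-t\Lambda_\eps}x
\end{equation}
exist and agree, locally uniformly in $t\ge0$. They define a strongly continuous semigroup of nonexpansive maps on $C$. If $|x|_\psi<\infty$, then $\norm{S(t)x-S(s)x}\le|t-s|\,|x|_\psi$.

If $\psi(\lambda)=\lambda^\alpha$, $n\in\N$ and $nb(\eps)=t$, then
\begin{equation}\label{rate}
 \norm{S(t)x-U(\eps)^nx}\le c_\alpha\,t\,n^{-\frac{1-\alpha}{2-\alpha}}\,|x|_\psi ,
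\end{equation}
where $c_\alpha$ depends only on $\alpha$.
\end{thm}

\begin{proof}
Let $|x|_\psi<\infty$. In \eqref{mainest} choose first $\lambda$ large and then $\eps$ small. By \eqref{psi}, the first limit in \eqref{expformula} exists locally uniformly in $t$. The Lipschitz estimate follows from
$\norm{U(\eps)^nx-U(\eps)^mx}\le|n-m|\,b(\eps)|x|_\psi$.
By Proposition \ref{prop:facts}(c),
\[
 \norm{\e^{-t\Lambda_\eps}x-U(\eps)^{\lfloor tk(\eps)\rfloor}x}
 \le\bigl(1+tk(\eps)\bigr)^{1/2}b(\eps)|x|_\psi\to0 .
\]
These points $x$ are dense in $C$ and all maps involved are nonexpansive. So both limits exist and agree on $C$, and $S(\cdot)x$ is continuous. The first formula shows that $S(t)C\subseteq C$. The semigroup law follows from the second.

To prove \eqref{rate}, let $\delta\to0$ and $\sigma\to t=\tau$ in \eqref{mainest}. Take $\lambda:=\rho/\eps$ with $\rho:=n^{-1/(2-\alpha)}\le1$. Since $\psi(\lambda)-\psi_\eps(\lambda)\le\lambda\int_0^\eps k\dd s$, we have
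\[
 1-\frac{\psi_\eps(\lambda)}{\psi(\lambda)}\le\frac{\rho^{1-\alpha}}{\Gamma(2-\alpha)} .
\]
Furthermore $\psi_\eps(\lambda)\ge\psi_{1/\lambda}(\lambda)$. The latter is a positive constant multiple of $\lambda^\alpha$, and thus of $n\rho^\alpha/t=\rho^{2\alpha-2}/t$. Hence each remaining term in the bracket of \eqref{mainest} is at most a constant times $t\rho^{1-\alpha}$.
\end{proof}

We call $S$ the semigroup \emph{subordinate} to $A$ with respect to $\psi$.

\begin{thm}\label{thm:stab}
Let $A^{(n)}$ be $m$-accretive operators possessing a bounded sequence of zeros, and suppose that $(I+A^{(n)})^{-1}\to(I+A)^{-1}$ pointwise. Let $S_n$ be their subordinate semigroups. If $x_n\in\overline{\D(A^{(n)})}$ and $x_n\to x\in C$, then $S_n(t)x_n\to S(t)x$ locally uniformly in $t$.
\end{thm}

\begin{proof}
For $(x,\eta)\in A$ the points $x_n:=(I+A^{(n)})^{-1}(x+\eta)$ and $\eta_n:=x+\eta-x_n$ satisfy $(x_n,\eta_n)\in A^{(n)}$ and $(x_n,\eta_n)\to(x,\eta)$. In particular, each point of $C$ is a limit of points of $\D(A^{(n)})$.

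Fix $y\in X$ and $0<t<R$. Put $u:=U(\cdot)y$, and let $u_n:=U_n(\cdot)y$ be the corresponding solution for $A^{(n)}$. Let $v_n$ solve $v_n'+h(y-u)\in A^{(n)}v_n$ on $[t,R]$, with terminal values $v_n(R)\to u(R)$. Then $v_n\to u$ uniformly by Proposition \ref{prop:facts}(b). Lemma \ref{lem:comp} with $\kappa=k$ gives
\[
 k(t)\norm{u_n(t)-v_n(t)}\le k(R)\norm{u_n(R)-v_n(R)}+\int_t^Rkh\,\norm{u-v_n}\dd s .
\]
The functions $u_n$ are uniformly bounded, because the zeros are. Letting $n\to\infty$ and then $R\to\infty$, we obtain $U_n(t)y\to U(t)y$. By nonexpansiveness, each power of $U_n(t)$ converges pointwise as well.

For the sequences $(x_n)$ from the first paragraph, the quantities $|x_n|_\psi$ formed with $A^{(n)}$ are bounded by Lemma \ref{lem:props}(b). By \eqref{mainest}, the first limit in \eqref{expformula} is therefore uniform in $n$, and we may exchange the two limits. The general case follows by density and nonexpansiveness.
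\end{proof}

The theorem applies in particular to the Yosida approximations $A_\mu$ as $\mu\to0+$.

\begin{corollary}\label{cor:inv}
Let $K\subseteq X\times X$ be closed, convex and invariant under $J_\mu\times J_\mu$ for all $\mu>0$. Then $K\cap(C\times C)$ is invariant under $S(t)\times S(t)$.
\end{corollary}

\begin{proof}
For $A_\mu$, equation \eqref{ODE} in reversed time is the ordinary differential equation $v'=\mu^{-1}(J_\mu v-v)+h(x-v)$. A pair of solutions whose data and initial values lie in $K$ stays in $K$. So the solution operators for $A_\mu$ preserve $K$, and so does the semigroup subordinate to $A_\mu$. Now apply Theorem \ref{thm:stab}.
\end{proof}

\section{The Dirichlet-to-Neumann operator}

\begin{defi}
The \emph{Dirichlet-to-Neumann operator} of \eqref{ODE} is
\[
 T_\psi x:=\lim_{t\to0+}k(t)\bigl(x-U(t)x\bigr),
\]
defined for those $x$ for which the limit exists in norm.
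\end{defi}

In the variable $r=b(t)$ this is the outer normal derivative of the solution at $r=0$. As a limit of accretive operators, $T_\psi$ is accretive, and $\norm{T_\psi x}=|x|_\psi$ on its domain. In a general Banach space even Lipschitz orbits of $\e^{-tA}$ need not be differentiable. We therefore begin with a relation between $S$ and the Neumann data which needs no derivatives.

\begin{prop}\label{prop:speed}
For every $x\in C$ we have, with values in $[0,\infty]$,
\[
 \lim_{t\to0+}\frac{\norm{x-S(t)x}}{t}=|x|_\psi=\lim_{t\to0+}k(t)\norm{x-U(t)x}.
\]
\end{prop}

\begin{proof}
The second equality is Lemma \ref{lem:props}(a), and $\norm{x-S(t)x}\le t|x|_\psi$ for $t>0$ by Theorem \ref{thm:main}. For the lower bound fix $\delta>0$ and $m\in\N$. Put
\[
 y_i:=U(\delta)^ix,\qquad \omega:=\max_{i\le m}\norm{y_i-x},\qquad \theta:=\norm{y_m-x}.
\]
On $[\delta,\infty)$ consider the bounded functions $d_i(a):=\norm{y_i-U(a)x}$ and the positive operator
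$(Q\varphi)(a):=\int_0^\infty q_a(s)\varphi(a+s)\dd s$. Lemma \ref{lem:key} gives $d_i-\omega\le Q(d_{i-1}-\omega)$ for $1\le i\le m$. Since $d_0\le\theta+d_m$, it follows that
\begin{equation}\label{renew}
 d_0-\omega\le\theta+Q^m(d_0-\omega).
\end{equation}
Iterating $Qb\le b-\beta$ yields $\beta\sum_{i\ge0}Q^i1\le b$. The functions $Q^i1$ decrease in $i$. Hence they tend to $0$ pointwise, and $\sum_{r\ge0}Q^{rm}1\le1+b/(m\beta)$. Iterating \eqref{renew} therefore gives
\[
 d_0\le\omega+\theta\Bigl(1+\frac{b}{m\beta}\Bigr).
\]
Let $\delta\to0$ with $m=\lfloor tk(\delta)\rfloor$. For all $a,t>0$ we arrive at
\[
 \norm{x-U(a)x}\le2\max_{s\le t}\norm{x-S(s)x}+b(a)\frac{\norm{x-S(t)x}}{t}.
\]
Thus $\norm{\Lambda_ax}\le\liminf_{t\to0+}\norm{x-S(t)x}/t$ for every $a>0$.
\end{proof}

For fractional powers we obtain the nonlinear form of Komatsu's inclusions \cite{Kom} of $\D(A^\alpha)$ between two real interpolation spaces.

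\begin{prop}\label{prop:komatsu}
Let $\psi(\lambda)=\lambda^\alpha$. There is $c_\alpha>0$ such that, for all $x\in X$,
\[
 c_\alpha^{-1}\sup_{t>0}\frac{\norm{x-J_tx}}{t^\alpha}\le|x|_\psi
 \le c_\alpha\int_0^\infty\frac{\norm{x-J_tx}}{t^\alpha}\,\frac{\mathrm{d}t}{t}.
\]
\end{prop}

\begin{proof}
The first inequality follows from Lemma \ref{lem:props}(c). For the second, compare $u=U(\cdot)x$ with the constant $y:=J_tx$ on $[t,2t]$, using $\kappa=k$. On this interval $0<h\le1/t$, so Lemma \ref{lem:comp} gives
\[
 k(t)\norm{u(t)-y}\le k(2t)\norm{u(2t)-y}+k(t)\norm{x-y}.
\]
Hence $\norm{\Lambda_tx}\le\norm{\Lambda_{2t}x}+3k(t)\norm{x-J_tx}$. Sum over $t=2^j$, $j\in\mathbb Z$, and use that $\norm{\Lambda_tx}\to0$ as $t\to\infty$. The sum is bounded by a multiple of the integral because $\norm{x-J_tx}/t$ is nonincreasing.
\end{proof}

\begin{thm}\label{thm:DtN}\leavevmode
\begin{enumerate}[label=(\alph*)]
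\item If $A$ is linear and densely defined, then $S$ is Bochner's semigroup \eqref{bochner}, and $T_\psi=\psi(A)$ with equality of domains.
\item If $A\colon X\to X$ is Lipschitz, then $T_\psi\colon X\to X$ is Lipschitz and $S(t)=\e^{-tT_\psi}$.
\item In general, let $T_{\psi,\mu}$ be the Dirichlet-to-Neumann operator formed with $A_\mu$. Then $S(t)x=\lim_{\mu\to0+}\e^{-tT_{\psi,\mu}}x$ for all $x\in C$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By variation of constants, the bounded solution of \eqref{ODE} is
\[
 U(\eps)x=\int_0^\infty\e^{-sA}x\,\rho_\eps(\mathrm{d}s),\qquad
 \rho_\eps(\mathrm{d}s):=-b(\eps)k'(\eps+s)\dd s .
\]
The probability measure $\rho_\eps$ has Laplace transform $1-b(\eps)\psi_\eps(\lambda)$. For $n=\lfloor tk(\eps)\rfloor$ the $n$-th power of this function tends to $\e^{-t\psi(\lambda)}$. So $\rho_\eps^{*n}\to\mu_t$ weakly, and $S$ is given by \eqref{bochner}.

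By Phillips' theorem \cite[Chapter 13]{SSV}, $\D(A)$ is a core for $\psi(A)$, and on it
$\psi(A)x=\int_0^\infty(x-\e^{-sA}x)(-k'(s))\dd s$. Since $-k'$ is nonincreasing, dominated convergence gives $\Lambda_\eps x\to\psi(A)x$ on $\D(A)$. Proposition \ref{prop:speed} shows that $\norm{\Lambda_\eps x}\le\norm{\psi(A)x}$ on $\D(\psi(A))$, so the convergence extends to this space. Thus $T_\psi$ is an accretive extension of the $m$-accretive operator $\psi(A)$, and the two coincide.

(b) Here the solutions are classical, and $\frac{\mathrm{d}}{\mathrm{d}t}\Lambda_tx=-k(t)AU(t)x$. Since $k$ is integrable near $0$, the maps $\Lambda_\eps$ converge uniformly on bounded sets to the Lipschitz map
\[
 T_\psi x=\Lambda_1x+\int_0^1k(t)AU(t)x\dd t .
\]
By Gr\"onwall's inequality the flows converge too.

(c) Combine (b) with Theorem \ref{thm:stab}.
\end{proof}

By (b) and (c), $S$ is the only possible extension of the flow of $T_\psi$ from Lipschitz operators to all $A$ with the continuity property of Theorem \ref{thm:stab}. We now give conditions under which $S$ has an $m$-accretive generator. The minimisation argument in case (i) follows Baillon \cite{Bai} and Reich \cite{Re}.

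\begin{thm}\label{thm:gen}
Assume that
\begin{enumerate}[label=(\roman*)]
\item $X$ and $X^*$ are uniformly convex, or
\item each $J_\lambda$ maps bounded sets to relatively compact sets.
\end{enumerate}
Then there is an $m$-accretive operator $B\supseteq T_\psi$ with $\overline{\D(B)}=C$ and $S(t)=\e^{-tB}$. In case (i) we have $T_\psi=B^0$ and $\D(T_\psi)=\D(B)=\{x:|x|_\psi<\infty\}$. For $x$ in this set,
\[
 \frac{\mathrm{d}^+}{\mathrm{d}t}S(t)x+T_\psi S(t)x=0\qquad(t\ge0).
\]
\end{thm}

\begin{proof}
Fix an ultrafilter $\UF$ on $(0,1)$ converging to $0$. Let $B$ be the set of all norm limits along $\UF$ of families $(y_\eps,\Lambda_\eps y_\eps)$. Then $B$ is accretive and contains $T_\psi$.

\emph{Step 1: $B$ is $m$-accretive.} Let $f\in X$, $M:=\norm{f-x_*}$ and $x_\eps:=(I+\Lambda_\eps)^{-1}f$. It suffices to show that $x_\eps$ converges along $\UF$. We have $\norm{x_\eps-x_*}\le M$ and $\norm{\Lambda_\eps x_\eps}\le2M$. So Lemma \ref{lem:props}(a) and (c) give
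\begin{equation}\label{tight}
 \norm{x_\eps-J_{1/h(t)}x_\eps}\le4Mb(t)\qquad(\eps\le t).
\end{equation}
In case (ii) the points $x_\eps$ with $\eps\le t$ lie within $4Mb(t)$ of a compact set. Since $b(0+)=0$, the family is Cauchy along $\UF$.

In case (i) let $F$ be the duality map, which is uniformly continuous on bounded sets. The function $\Phi(z):=\lim_\UF\norm{x_\eps-z}^2$ is continuous, coercive and uniformly convex on bounded sets. So it has a unique minimiser $z$, to which all minimising sequences converge. By \eqref{tight},
\[
 \Phi(J_{1/h(t)}z)^{1/2}\le\Phi(z)^{1/2}+4Mb(t).
\]
Hence $J_{1/h(t)}z\to z$ as $t\to0+$, and $z\in C$. Differentiating $\Phi$ at $z$ gives
\begin{equation}\label{crit}
 \lim_\UF\,\langle f-z,F(x_\eps-z)\rangle=0 .
\end{equation}
For $z_\eps(t):=\e^{-t\Lambda_\eps}z$, accretivity of $\Lambda_\eps$ yields
\[
 \tfrac12\tfrac{\mathrm{d}}{\mathrm{d}t}\norm{x_\eps-z_\eps(t)}^2
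 \le\bigl\langle f-x_\eps,F(x_\eps-z_\eps(t))\bigr\rangle .
\]
Integrate over $[0,t]$ and pass to the limit along $\UF$, using \eqref{expformula}. The left hand side becomes $\frac12(\Phi(S(t)z)-\Phi(z))\ge0$. Divide by $t$ and let $t\to0+$. With \eqref{crit} we obtain
\[
 0\le\lim_\UF\,\langle f-x_\eps,F(x_\eps-z)\rangle=-\Phi(z).
\]
Thus $x_\eps\to z$ along $\UF$.

\emph{Step 2: $B$ generates $S$.} Let $(y,\eta)=\lim_\UF(y_\eps,\Lambda_\eps y_\eps)\in B$. Then $y\in C$, because $y_\eps-U(\eps)y_\eps=b(\eps)\Lambda_\eps y_\eps\to0$. Conversely, let $x\in\D(A)$ and $\mu>0$, and choose $(y,\eta)\in B$ with $y+\mu\eta=x$. The inequality
\[
 \norm{y_\eps-x}\le\norm{y_\eps+\mu\Lambda_\eps y_\eps-x-\mu\Lambda_\eps x}
\]
gives $\norm{y-x}\le\mu|x|_\psi$. Hence $\overline{\D(B)}=C$.

Now let $x\in C$ and $(y,\eta)\in B$. Apply \eqref{benilan} for the operator $\Lambda_\eps$ to $\e^{-t\Lambda_\eps}x$ and the constant $y_\eps$. Pass to the limit along a sequence $\eps\to0$ for which $(y_\eps,\Lambda_\eps y_\eps)\to(y,\eta)$. By upper semicontinuity of the bracket, $S(\cdot)x$ satisfies \eqref{benilan} with the constant $y$. Proposition \ref{prop:facts}(a) shows that $S(t)=\e^{-tB}$.

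\emph{Step 3: $T_\psi=B^0$ in case (i).} By Propositions \ref{prop:facts}(d) and \ref{prop:speed}, we have $\D(B)=\{x:|x|_\psi<\infty\}$, and $\norm{B^0x}=|x|_\psi$ on this set. For such $x$ let $\xi$ be the weak limit of $\Lambda_\eps x$ along $\UF$. Accretivity of $\Lambda_\eps$ and continuity of $F$ give $\langle\xi-\eta,F(x-y)\rangle\ge0$ for all $(y,\eta)\in B$. Therefore $\xi\in Bx$. Since $\norm{\Lambda_\eps x}\le\norm{B^0x}$, it follows that $\xi=B^0x$. By uniform convexity the convergence holds in norm. Finally, $-B^0x$ is the right derivative of $S(\cdot)x$ at $0$, so it does not depend on $\UF$. Hence $\Lambda_\eps x\to B^0x$ as $\eps\to0+$. The differential equation follows from Proposition \ref{prop:facts}(d).
\end{proof}

\section{Examples and outlook}

\begin{example}[Porous medium operators and conservation laws in $L^1$]
Let $\Omega\subset\R^d$ be a bounded smooth domain and $m\ge1$. The operator $Au=-\Delta(|u|^{m-1}u)$ with Dirichlet conditions is $m$-accretive and densely defined in $L^1(\Omega)$, and its resolvents preserve order \cite{BS}. They are also compact. Indeed, an $L^1$ bound on $\Delta(|u|^{m-1}u)$ bounds $|u|^{m-1}u$ in $W^{1,1}_0(\Omega)$, and the inverse of $r\mapsto|r|^{m-1}r$ is H\"older continuous. For every $\alpha\in(0,1)$, Theorem \ref{thm:gen} and Corollary \ref{cor:inv} yield an $m$-accretive fractional power of $A$ which generates an order preserving contraction semigroup on $L^1(\Omega)$. For $m=1$ it is the spectral fractional Laplacian.

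For $\mathbf f\in C^1(\R;\R^d)$ with $\mathbf f(0)=0$, the entropy realisation of $Au=\operatorname{div}\mathbf f(u)$ is $m$-accretive and densely defined in $L^1(\R^d)$ \cite{Cr72}. Its resolvents preserve order and do not increase the $L^\infty$ norm. Theorem \ref{thm:main} and Corollary \ref{cor:inv} give subordinate contraction semigroups on $L^1(\R^d)$ with the same two properties.
\end{example}

\begin{example}\label{ex:sign}
Let $X=\R$, let $A$ be the subdifferential of $|\cdot|$, and let $\psi(\lambda)=\lambda^\alpha$. For $x>0$ put $s:=t/(\alpha x)$. The bounded solution of \eqref{intro} is
\[
 u(t)=x\Bigl(1-\frac{s^\alpha-\alpha s}{1-\alpha}\Bigr)\quad(s\le1),\qquad u(t)=0\quad(s\ge1).
\]
Hence $T_\psi x=x^{1-\alpha}/\bigl(\alpha^\alpha\Gamma(2-\alpha)\bigr)$. For $\alpha=1/2$ this is $\sqrt{8x/\pi}$, whereas $u''\in Au$ leads to $\sqrt{2x}$. So the two extensions, which agree for linear generators, can differ for nonlinear operators.
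\end{example}

Three questions remain open here. First, in a general Banach space we have constructed the subordinate semigroup and identified its Lipschitz orbits, but we have obtained an $m$-accretive generator only in the cases of Theorems \ref{thm:DtN} and \ref{thm:gen}. We do not know whether one always exists. Second, for linear $A$ the semigroup $\e^{-tA^\alpha}$ is holomorphic, and one may ask which regularising effect survives for nonlinear $A$. Third, our coupling needs a log-convex tail and the absence of a linear term. We do not know whether Theorem \ref{thm:main} has a counterpart for all Bernstein functions.

\end{document}
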